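\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\ta}{\widetilde{\alpha}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
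\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\title{Kac's conjectures for valued quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Kac's two conjectures on counting indecomposable quiver representations to valued quivers, and hence to all symmetrizable Cartan matrices. The constant term of the counting polynomial is always a root multiplicity of the associated Kac--Moody algebra. The coefficients are nonnegative when the symmetrizing integers are powers of one prime. In general they need not be, but they become so after multiplication by an explicit $q$-integer. The value at $q=1$ is computed by the ordinary Kac polynomials of the split-quotient quiver. Positivity comes from a shuffle algebra modelled on Henderson and Licata's description of the fixed points of a diagram automorphism.
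\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and summary}

Kac \cite{kac} proved that the number $A_\alpha(q)$ of absolutely indecomposable representations of a loop-free quiver over $\F_q$, of dimension vector $\alpha$, is a polynomial in $q$. He conjectured that its constant term is the multiplicity of $\alpha$ in the associated Kac--Moody algebra, and that its coefficients are nonnegative. Crawley-Boevey and Van den Bergh \cite{cbvdb} proved both statements for indivisible $\alpha$. In general the first is due to Hausel \cite{hausel}, and the second to Hausel, Letellier and Rodriguez-Villegas \cite{hlrv}; see also Davison \cite{davison}.

Quivers account only for symmetric Cartan matrices. To reach the symmetrizable ones we need valued quivers \cite{dr}, whose representations carry an $\F_{q^{d_i}}$-vector space at the vertex $i$. Here it is known that the number $\cI_\alpha(q)$ of indecomposable representations is a polynomial in $q$, nonzero exactly when $\alpha$ is a positive root; see Deng--Xiao \cite{dx} and Hubery \cite{hubery}. This leaves three questions.
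\begin{enumerate}
\item Is $\cI_\alpha(0)$ the multiplicity of $\alpha$ in the symmetrizable Kac--Moody algebra?
\item In what form does Kac's positivity conjecture hold?
\item How are these counts related to those of ordinary quivers?
\end{enumerate}
We give an answer to each, for every valued quiver and every dimension vector.

The main difficulty lies in (2). The proofs just cited show that the coefficients of $A_\alpha(q)$ are dimensions of cohomology groups. For a valued quiver these dimensions are replaced by traces of a diagram automorphism, and the traces can be negative. Our way around this comes from Henderson and Licata \cite{hl}. They describe the fixed points of a diagram automorphism by splitting each vector space into eigenspaces, which produces a new quiver, the \emph{split-quotient quiver}. We let their eigenvalues vary and treat them as variables of degree $d_i$. The result is a graded algebra in which the numbers we want are dimensions again.

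\subsection{Results and outline}

Let $\Gamma$ be a valued quiver with vertex set $I$, and $\fg$ its Kac--Moody algebra; the definitions are in Section~\ref{sect:valued}. For $0\neq\alpha\in\N^I$ put
\[
N(\alpha)=\lcm\{d_i\mid\alpha_i>0\},\qquad
\delta(\alpha)=\gcd\bigl(N(\alpha),\ d_i\alpha_i\ (i\in I)\bigr).
\]
Let $H(y;q)$ be the generating series of representations of $\Gamma$ equipped with a nilpotent endomorphism, each weighted by the inverse of its number of automorphisms. Its coefficients are rational functions of $q$. We define $V_\alpha$ and $P_\alpha$ by
\begin{equation}\label{eqn:def}
H(y;q)=\Exp\Bigl(\sum_{\alpha\neq0}V_\alpha(q)\,y^\alpha\Bigr),\qquad
V_\alpha(q)=\frac{P_\alpha(q)}{q^{\delta(\alpha)}-1},
\end{equation}
where $\Exp f(y;q)=\exp\sum_{k\geq1}f(y^k;q^k)/k$. If $\delta(\alpha)=1$, then $P_\alpha(q)$ is the number of absolutely indecomposable representations of dimension $\alpha$ (Lemma~\ref{lem:absolute}). In particular, for an ordinary quiver $P_\alpha$ is the Kac polynomial.

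\begin{thm}\label{thm:constant}
For every $\Gamma$ and $\alpha$, we have $P_\alpha(q)\in\Z[q]$ and
\[
\cI_\alpha(0)=P_\alpha(0)=\dim\fg_\alpha.
\]
\end{thm}

\begin{thm}\label{thm:positive}
Let $\Gamma$ and $\alpha$ be arbitrary, and write $\delta=\delta(\alpha)$.
\begin{enumerate}
\item If $m=N(\alpha)$, or $m=d_i\alpha_i$ for some $i$ with $\alpha_i>0$, then
\[
\frac{q^m-1}{q^\delta-1}\,P_\alpha(q)\in\N[q].
\]
\item If the $d_i$ with $\alpha_i>0$ are powers of a single prime, then $P_\alpha(q)\in\N[q]$.
\end{enumerate}
\end{thm}

Part (1) gives $P_\alpha\in\N[q]$ whenever $d_i\alpha_i=1$ for some $i$. Some hypothesis is needed in part (2): for a single arrow with $(d_1,d_2)=(2,3)$, the number of absolutely indecomposable representations of dimension $(1,1)$ is $q^2-q+1$. A negative coefficient can occur as soon as two of the $d_i$ are incomparable under divisibility (Example~\ref{ex:negative}). We do not know whether $P_\alpha\in\N[q]$ always holds when the $d_i$ form a divisibility chain involving several primes, such as $\{1,6\}$.

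\begin{thm}\label{thm:one}
Let $N$ be a common multiple of the $d_i$, and let $\tQ$ be the corresponding split-quotient quiver, with Kac polynomials $A^{\tQ}_{\ta}(q)$. Then
\[
P_\alpha(1)=\frac{\delta(\alpha)}{N}\sum_{\ta}A^{\tQ}_{\ta}(1),
\]
where $\ta$ runs over the dimension vectors of $\tQ$ lying over $\alpha$.
\end{thm}

Section~\ref{sect:shuffle} contains the main argument. There we realize $H$ as the graded dimension of a shuffle algebra, degenerate it to a free commutative algebra, and show that the space of generators is supported on lines indexed by the $\ta$. In Section~\ref{sect:constant} we evaluate $H$ at $q=0$ using diagram automorphisms of quiver varieties. Section~\ref{sect:conseq} deduces the three theorems. It also shows that these diagram automorphisms have nonnegative trace on every cohomology group, whatever their order (Corollary~\ref{cor:trace}).

\subsection{Relations to other work}

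For ordinary quivers, \eqref{eqn:def} is Hua's formula \cite{hua}. Section~\ref{sect:constant} adapts Hausel's proof \cite{hausel} and Nakajima's appendix to \cite{cbvdb} to a twisted Frobenius map, and combines them with a theorem of Xu \cite{xu} and Savage \cite{savage}. The limit $q\to1$ of Hua's formula was studied by Rodriguez-Villegas \cite{rv}. A Kac theory for a different class of species, the ramified ones, is the subject of a recent preprint of Fei \cite{fei}.

The tools of Section~\ref{sect:shuffle} have several sources. Wheel conditions go back to Feigin and Odesskii \cite{fo}, and their form for quivers with generic arrow parameters is the one studied by Negu\c{t} \cite{negut}. Filtering by specialization to strings is the Gordon filtration of \cite{fhhsy}. Shuffle algebras for quivers with automorphisms appear in work of Negu\c{t} and Wang \cite{nw} on twisted $q$-characters. Efimov \cite{efimov} deduced positivity of Donaldson--Thomas invariants of symmetric quivers from the freeness of a shuffle algebra, and Dotsenko and Mozgovoy \cite{dm} explained this by the Poincar\'e--Birkhoff--Witt theorem for a dual Lie algebra. We follow the latter idea. Their arguments use translation of the variables, which is not available when the degrees $d_i$ differ. Its role is played here by the support statement, Lemma~\ref{lem:local}.

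\section{Valued quivers}\label{sect:valued}

In this section we fix notation and relate the series $H$ to the counts of indecomposable representations.

\subsection{Valued quivers and their representations}

A \emph{valued quiver} $\Gamma$ is a finite quiver without loops, with vertex set $I$, arrow set $\Omega$ and source and target maps $s,t$, together with a positive integer $d_i$ for each $i\in I$. Put $d_h=\lcm(d_{s(h)},d_{t(h)})$ for $h\in\Omega$. Let $b_{ii}=2d_i$, and for $i\neq j$ let $-b_{ij}$ be the sum of the $d_h$ over the arrows joining $i$ and $j$ in either direction. Set
\[
\chi(\alpha)=\tfrac12\sum_{i,j}b_{ij}\alpha_i\alpha_j=\sum_id_i\alpha_i^2-\sum_hd_h\alpha_{s(h)}\alpha_{t(h)}.
\]
Let $\fg$ be the Kac--Moody algebra in which the $i$th simple coroot takes the value $b_{ij}/d_i$ on the $j$th simple root. Every symmetrizable Cartan matrix occurs in this way. We identify $\N^I$ with the positive cone of the root lattice.

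Let $K_i$ and $K_h$ be the extensions of $\F_q$ of degrees $d_i$ and $d_h$. A \emph{representation} $B$ of dimension $\alpha$ consists of $K_i$-vector spaces $E_i$ of dimension $\alpha_i$ and $K_h$-linear maps
\[
B_h:K_h\otimes_{K_{s(h)}}E_{s(h)}\to K_h\otimes_{K_{t(h)}}E_{t(h)}.
\]
We normally use the inclusions $K_i\subseteq K_h$ inside $\overline{\F}_q$. Arbitrary $\F_q$-embeddings give the general $\F_q$-species of \cite{dr}. Lemmas~\ref{lem:hua} and~\ref{lem:burnside} hold for any embeddings, so $H$ and $\cI_\alpha$ do not depend on this choice.

\subsection{The split-quotient quiver}

The \emph{unfolding} of $\Gamma$ is the quiver $Q$ with vertices $(i,k)$ for $k\in\Z/d_i$, and an arrow $(s(h),k)\to(t(h),k)$ for each $h\in\Omega$ and $k\in\Z/d_h$. Adding $1$ to $k$ is an automorphism of $Q$.

Let $N$ be a common multiple of the $d_i$. If $x$ is a number or a variable attached to an endpoint $i$ of $h$, we write
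\[
x^{[h]}=x^{d_h/d_i}.
\]
The \emph{split-quotient quiver} $\tQ$ of $Q$ (see \cite{rr} and \cite[\S2.2]{hl}) has vertices $(i,\xi)$ with $\xi^{N/d_i}=1$. It has an arrow $(s(h),\xi)\to(t(h),\xi')$ for each $h\in\Omega$ and each pair satisfying
\begin{equation}\label{eqn:split}
\xi^{[h]}=\xi'^{[h]}.
\end{equation}
A dimension vector $\ta$ of $\tQ$ \emph{lies over} $\alpha$ if $\sum_\xi\ta_{i,\xi}=\alpha_i$ for all $i$.

\subsection{Hua's series}

By definition,
\[
H(y;q)=\sum_{B}\frac{|\{\varphi\in\End B\text{ nilpotent}\}|}{|\Aut B|}\,y^{\dim B},
\]
the sum being over isomorphism classes. For an $I$-tuple of partitions $\lambda=(\lambda^i)$, let $|\lambda|\in\N^I$ be the vector of sizes. Let $v^k_i$ be the number of parts of $\lambda^i$ that are at least $k$, and put $m_{i,k}=v_i^k-v_i^{k+1}$. Write $(z)_m=(1-z)(1-z^2)\cdots(1-z^m)$.

\begin{lem}\label{lem:hua}
We have
\begin{equation}\label{eqn:hua}
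H(y;q)=\sum_\lambda\frac{q^{-\sum_k\chi(v^k)}}{\prod_{i,k}(q^{-d_i})_{m_{i,k}}}\,y^{|\lambda|}.
\end{equation}
\end{lem}

\begin{proof}
Fix nilpotent endomorphisms $\varphi_i$ of $E_i$ with Jordan types $\lambda^i$. The centralizer of $\varphi_i$ in $\GL(E_i)$ has order $\prod_kq^{d_i(v_i^k)^2}(q^{-d_i})_{m_{i,k}}$. The maps $B_h$ intertwining $\varphi_{s(h)}$ and $\varphi_{t(h)}$ form a $K_h$-space of dimension $\sum_kv^k_{s(h)}v^k_{t(h)}$.
\end{proof}

Thus $H$ is independent of the orientation, and $V_\alpha$ depends only on the full subquiver on the support of $\alpha$.

\begin{lem}\label{lem:absolute}
If $\delta(\alpha)=1$, then $P_\alpha(q)$ is the number $A_\alpha(q)$ of absolutely indecomposable representations of dimension $\alpha$.
\end{lem}

\begin{proof}
We may assume that $\alpha$ has full support. For $B$ indecomposable, let $\F_{q^{r(B)}}$ be the residue field of $\End B$. Since $M_m(\F_q)$ has $q^{m^2-m}$ nilpotent elements, the Krull--Schmidt theorem and Euler's $q$-exponential identity give
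\[
\log H=\sum_{B\text{ indec.}}\ \sum_{m\geq1}\frac{y^{m\dim B}}{m\,(q^{m\,r(B)}-1)}.
\]
Suppose $m\dim B=\alpha$, and put $k=m\,r(B)$. The residue field lifts to a subfield of $\End B$, so $k$ divides every $d_i\alpha_i$. Hence $k$ is prime to $N(\alpha)$ and divides $\alpha$. Extension of scalars to $\F_{q^k}$ therefore yields representations of the same $\Gamma$ over $\F_{q^k}$. By Galois descent, $B$ splits into $r(B)$ distinct absolutely indecomposable representations of dimension $\alpha/k$, and each such representation arises from exactly one $B$. The coefficient of $y^\alpha$ in $\log H$ is thus
\[
\sum_{k\mid\alpha}\frac{A_{\alpha/k}(q^k)}{k\,(q^k-1)}.
\]
By \eqref{eqn:def} it also equals $\sum_{k\mid\alpha}V_{\alpha/k}(q^k)/k$. As $\delta(\alpha/k)=1$, the lemma follows by induction.
\end{proof}

Let $n_k(q)=\frac1k\sum_{e\mid k}\mu(k/e)(q^e-1)$, where $\mu$ is the M\"obius function. This is the number of monic irreducible polynomials of degree $k$ in $\F_q[T]$ other than $T$.

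\begin{lem}\label{lem:burnside}
There is an identity
\[
\prod_{\alpha\neq0}(1-y^\alpha)^{-\cI_\alpha(q)}=\prod_{k\geq1}H^{(k)}(y;q^k)^{n_k(q)}.
\]
Here $H^{(1)}=H$, and $H^{(k)}$ is obtained from the series \eqref{eqn:hua} of a valued quiver $\Gamma^{(k)}$, independent of $q$, by replacing each variable with a positive power of some $y_i$.
\end{lem}

\begin{proof}
The left-hand side counts isomorphism classes of representations. By Burnside's lemma it is the weighted count of pairs $(B,g)$ with $g\in\Aut B$. Decompose such a pair into its $\pi$-primary parts, for irreducible polynomials $\pi\neq T$. If $\deg\pi=k$, the $\pi$-adic completion of $\F_q[T]$ is $\F_{q^k}[[\pi]]$. So a $\pi$-primary pair is a representation of the species extended to $\F_{q^k}$, together with a nilpotent endomorphism.

Under this extension, the vertex $i$ splits into $\gcd(d_i,k)$ vertices of degree $d_i/\gcd(d_i,k)$, and the arrows split in the same way. This defines $\Gamma^{(k)}$. The variable of a vertex over $i$ is to be replaced by $y_i^{k/\gcd(d_i,k)}$.
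\end{proof}

\begin{ex}\label{ex:negative}
Let $\Gamma$ have two vertices and one arrow. Put $c=\gcd(d_1,d_2)$ and $l=\lcm(d_1,d_2)$. Then \eqref{eqn:hua} gives
\[
P_{(1,1)}(q)=\frac{(1-q^c)(1-q^l)}{(1-q^{d_1})(1-q^{d_2})}.
\]
If neither of $d_1,d_2$ divides the other, the coefficient of $q^c$ is $-1$. For $(d_1,d_2)=(2,3)$ we get $q^2-q+1$.
\end{ex}

\begin{ex}
Take one arrow with $(d_1,d_2)=(1,4)$, so that $\fg$ has type $\mathrm{A}_2^{(2)}$. For the imaginary root $\alpha=(2,1)$ one finds $\delta(\alpha)=2$ and $P_\alpha=q^2+q+1$. With $N=4$, the quiver $\tQ$ has type $\widetilde{\mathrm{D}}_4$. Six of its roots lie over $\alpha$, all real, and $P_\alpha(1)=\frac24\cdot6$ as in Theorem~\ref{thm:one}.
\end{ex}

\section{A shuffle algebra for the split-quotient quiver}\label{sect:shuffle}

In this section we prove a general positivity criterion, Theorem~\ref{thm:criterion}. No cohomology is used.

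\subsection{Motivation}

Consider a graded vector space for $Q$ whose summands are permuted by an operator $\theta$ lifting the automorphism, and a graded automorphism $g$ of this space. Following \cite[\S3.3]{hl}, form the operator $\tau_i=(g\theta)^{d_i}$ on the summand at $(i,0)$, and call its eigenvalues $x_{i,a}$. On the spaces of linear maps attached to the arrows over $h$, one computes
\[
\det(1-g\theta)=\prod_{a,b}\bigl(1-x_{t(h),b}^{[h]}\big/x_{s(h),a}^{[h]}\bigr).
\]
So $g\theta$ has fixed vectors there exactly when one of these factors vanishes. For roots of unity this is condition \eqref{eqn:split}, and it is the reason that $\tQ$ governs the fixed points.

Rescaling $g$ by $z$ multiplies $x_{i,a}$ by $z^{d_i}$. We will therefore regard $x_{i,a}$ as a variable of degree $d_i$, and use the above factors to define a shuffle product.

\subsection{Statement of the result}

Let $\Lambda_\alpha$ be the ring of complex polynomials in $x_{i,a}$ ($i\in I$, $1\leq a\leq\alpha_i$) that are symmetric in the variables at each vertex. Grade it by $\deg x_{i,a}=d_i$. For $\ta$ lying over $\alpha$, let $x^{\ta}$ be a point at which exactly $\ta_{i,\xi}$ of the variables at $i$ are equal to $\xi$.

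\begin{thm}\label{thm:criterion}
Let $g\in\Lambda_\alpha$ be homogeneous of degree $m>0$. Suppose that $g(x^{\ta})\neq0$ for every dimension vector $\ta$ of $\tQ$ lying over $\alpha$. Then
\[
(q^m-1)V_\alpha(q)\in\N[q,q^{-1}].
\]
\end{thm}

Throughout this section, rational functions are expanded in $q^{-1}$. The graded dimension of a space $\bigoplus_kW_k$ is $\sum_k\dim W_k\,q^{-k}$.

\subsection{The wheel algebra}

Let $\mathbb{K}=\C((\varepsilon))$. Choose $\kappa_h\in\C$, for $h\in\Omega$, such that $1$ and the $\kappa_h$ are linearly independent over $\Q$. Put
\[
\eta_i=e^{d_i\varepsilon},\qquad\eta_h=e^{d_h\varepsilon},\qquad\gamma_h=e^{\kappa_h\varepsilon}.
\]
If $x$ is at an endpoint $i$ of $h$, then $(\eta_ix)^{[h]}=\eta_hx^{[h]}$. For variables $x$ at $i$ and $x'$ at $j$, define
\[
\zeta(x,x')=
\begin{cases}
\dfrac{x-\eta_ix'}{x-x'},&i=j,\\[2ex]
\displaystyle\prod_{h:i\to j}\bigl(x^{[h]}-\gamma_hx'^{[h]}\bigr)\prod_{h:j\to i}\bigl(x'^{[h]}-\gamma_h\eta_hx^{[h]}\bigr),&i\neq j.
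\end{cases}
\]
The shuffle product of $f\in\mathbb{K}\otimes\Lambda_\alpha$ and $f'\in\mathbb{K}\otimes\Lambda_\beta$ is
\[
f*f'=\sum_{X\sqcup X'}f(X)f'(X')\prod_{x\in X,\,x'\in X'}\zeta(x,x').
\]
The sum is over the decompositions of the variables of $\Lambda_{\alpha+\beta}$ into sets of types $\alpha$ and $\beta$. The simple poles along $x=x'$ cancel by symmetry, so the result is a polynomial. The product is associative.

Three distinct variables form a \emph{wheel}, at a point with coordinates in $\overline{\mathbb{K}}$, if for some $h\in\Omega$ one of the following holds:
\begin{enumerate}
\item[(W1)] $x,x'$ are at $s(h)$ and $x''$ is at $t(h)$, with $x=\eta_{s(h)}x'$ and $x'^{[h]}=\gamma_hx''^{[h]}$;
\item[(W2)] $x,x'$ are at $t(h)$ and $x''$ is at $s(h)$, with $x=\eta_{t(h)}x'$ and $x''^{[h]}=\gamma_hx^{[h]}$.
\end{enumerate}
Let $\cS_\alpha\subseteq\mathbb{K}\otimes\Lambda_\alpha$ be the homogeneous ideal of polynomials that vanish at every point containing a wheel.

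\begin{lem}\label{lem:subalgebra}
We have $\cS_\alpha*\cS_\beta\subseteq\cS_{\alpha+\beta}$.
\end{lem}

\begin{proof}
It suffices to evaluate at a general point containing a given wheel, where no denominator vanishes. In both cases (W1) and (W2),
\[
\zeta(x,x')=\zeta(x',x'')=\zeta(x'',x)=0.
\]
If the wheel meets both $X$ and $X'$, one of these three factors occurs in the corresponding summand. Otherwise $f(X)$ or $f'(X')$ is zero.
\end{proof}

\subsection{Its graded dimension}

Define
\[
\sigma(\alpha)=\sum_id_i\alpha_i-\sum_hd_h\alpha_{s(h)}\alpha_{t(h)}.
\]

\begin{prop}\label{prop:hilbert}
The coefficient of $y^\alpha$ in $H$ is $q^{-\sigma(\alpha)}$ times the graded dimension of $\cS_\alpha$.
\end{prop}

A \emph{string} of length $k$ at $i$, with coordinate $z$, is the sequence $z,\eta_iz,\dots,\eta_i^{k-1}z$. For $|\lambda|=\alpha$, let $\rho_\lambda(f)$ be the result of specializing the variables of $f$ to strings, one of length $k$ at $i$ for each part $k$ of $\lambda^i$. It lies in the ring $\Lambda_\lambda$ of polynomials over $\mathbb{K}$ in the string coordinates that are symmetric under permuting strings with the same vertex and length. The graded dimension of $\Lambda_\lambda$ is $\prod_{i,k}(q^{-d_i})_{m_{i,k}}^{-1}$.

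Choose a total order on the $\lambda$ that refines the componentwise dominance order. Let $\cS^\lambda$ consist of the $f\in\cS_\alpha$ with $\rho_\nu(f)=0$ for all $\nu>\lambda$. Put
\[
r_\lambda=\sum_{i,k}d_iv_i^k(v_i^k-1)+\sum_hd_h\Bigl(\alpha_{s(h)}\alpha_{t(h)}-\sum_kv^k_{s(h)}v^k_{t(h)}\Bigr).
\]

\begin{lem}\label{lem:upper}
There is a nonzero $R_\lambda\in\Lambda_\lambda$, homogeneous of degree $r_\lambda$, with $\rho_\lambda(\cS^\lambda)\subseteq R_\lambda\Lambda_\lambda$.
\end{lem}

\begin{proof}
Let $f\in\cS^\lambda$. First take two strings at the same vertex $i$, with lengths $k\geq l$ and coordinates $z,z'$. Suppose $z'=\eta_i^jz$, where $k-l<j\leq k$ or $-l\leq j<0$. Then their entries can be regrouped into a string of length greater than $k$ and a possibly empty string of length less than $l$. The new type is greater than $\lambda$, so $\rho_\lambda(f)$ vanishes. This gives $2\min(k,l)$ distinct linear factors of degree $d_i$. Their product is symmetric in $z,z'$ if $k=l$. The total degree of these factors is the first sum in $r_\lambda$.

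Next, specialize the strings one at a time, in decreasing order of length, breaking ties between different vertices by a fixed order on $I$. Suppose we have just specialized a string of length $k$ with coordinate $z$ at an endpoint of $h$. Let $x$ be a variable at the other endpoint that is still free. By (W1) or (W2), the polynomial now vanishes on the zero sets of the $k-1$ binomials
\[
\eta_h^az^{[h]}-\gamma_hx^{[h]}\quad(0\leq a\leq k-2),
\qquad\text{or}\qquad
x^{[h]}-\gamma_h\eta_h^az^{[h]}\quad(1\leq a\leq k-1),
\]
according as the string is at $s(h)$ or at $t(h)$. These binomials are squarefree. As $h$, $a$ and $x$ vary they are pairwise coprime, by the choice of the $\kappa_h$. They are also coprime to the factors found at earlier steps, each of which is a binomial involving an earlier string coordinate. So we may divide by all of them and continue.

At the end, two strings of lengths $k\geq l$ at the two ends of $h$ have contributed $(k-1)l=kl-\min(k,l)$ factors of degree $d_h$. The product of these depends only on the vertices, lengths and coordinates of the two strings. The total degree of all such factors is the second sum in $r_\lambda$. They are coprime to the linear factors of the first paragraph, and we let $R_\lambda$ be the product of both families.
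\end{proof}

\begin{lem}\label{lem:lower}
We have $\rho_\lambda(\cS^\lambda)=R_\lambda\Lambda_\lambda$.
\end{lem}

\begin{proof}
For $v\in\N^I$ put $D_v=\prod_i\prod_{a\neq b}(x_{i,a}-\eta_ix_{i,b})$. Every multiple of $D_v$ lies in $\cS_v$. So for any $f_k\in\mathbb{K}\otimes\Lambda_{v^k}$, Lemma~\ref{lem:subalgebra} shows that
\[
f=(f_1D_{v^1})*(f_2D_{v^2})*\cdots
\]
lies in $\cS_\alpha$. It is a sum over the ways of distributing the variables into blocks of types $v^1,v^2,\dots$.

Evaluate $f$ on strings of type $\nu$ with general coordinates. Consider consecutive entries $x$ and $\eta_ix$ of a string. A summand vanishes if they are in the same block, because of the factor $D_{v^k}$. It also vanishes if $\eta_ix$ is in the earlier block, because $\zeta(\eta_ix,x)=0$. In a nonzero summand, therefore, the block number increases strictly along each string. It follows that
\[
v_i^1+\dots+v_i^j\leq\sum_a\min(j,\nu^i_a)\quad\text{for all }i,j,
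\]
which says that $\lambda$ dominates $\nu$. Hence $f\in\cS^\lambda$.

If $\nu=\lambda$, all these inequalities are equalities, so the $k$th entry of each string lies in the $k$th block. In this one summand no factor $\zeta$ or $D_{v^k}$ vanishes. Thus
\[
\rho_\lambda(f)=R'_\lambda\prod_kf_k\bigl(\text{$k$th entries of the strings of length at least $k$}\bigr),
\]
where $R'_\lambda=\rho_\lambda(D_{v^1}*D_{v^2}*\cdots)$ is nonzero. It has degree $r_\lambda$, so by Lemma~\ref{lem:upper} it is a scalar multiple of $R_\lambda$. Finally, the displayed products of the $f_k$ span $\Lambda_\lambda$. Indeed their span is a subalgebra containing the power sums over the strings at $i$ of length at least $k$, hence also those over the strings of length exactly $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hilbert}]
For the smallest $\lambda$, all strings have length $1$ and $\rho_\lambda$ is injective. So the $\cS^\lambda$ filter $\cS_\alpha$, with successive quotients $R_\lambda\Lambda_\lambda$. Since $\sigma(\alpha)+r_\lambda=\sum_k\chi(v^k)$, these quotients give the terms of \eqref{eqn:hua}.
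\end{proof}

\subsection{The commutative limit}

Put
\[
\Delta_\alpha=\prod_h\prod_{a,b}\bigl(x_{s(h),a}^{[h]}-x_{t(h),b}^{[h]}\bigr).
\]
Let $\cC_\alpha$ be the complex vector space of rational functions $f|_{\varepsilon=0}/\Delta_\alpha$, where $f$ runs over the elements of $\cS_\alpha$ with coefficients in $\C[[\varepsilon]]$. The \emph{weight} of a homogeneous $\phi\in\cC_\alpha$ is $\deg\phi+\sum_id_i\alpha_i$. Let $\cC=\bigoplus_\alpha\cC_\alpha$.

\begin{lem}\label{lem:limit}
\begin{enumerate}
\item The graded dimension of $\cC_\alpha$, for the weight grading, is the coefficient of $y^\alpha$ in $H$.
\item Each $\cC_\alpha$ is a $\Lambda_\alpha$-module, and $\cC$ is closed under the commutative product $\phi\cdot\phi'=\sum_{X\sqcup X'}\phi(X)\phi'(X')$.
\item If $\phi\in\cC$ is expanded at infinity in one of its variables, every coefficient belongs to $\cC$.
\end{enumerate}
\end{lem}

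\begin{proof}
In each degree, the elements of $\cS_\alpha$ with coefficients in $\C[[\varepsilon]]$ form a saturated submodule of a finite free $\C[[\varepsilon]]$-module. Reduction modulo $\varepsilon$ thus preserves dimensions, and (1) follows from Proposition~\ref{prop:hilbert}.

At $\varepsilon=0$, the function $\zeta(x,x')$ becomes the product of the factors of $\Delta$ involving both $x$ and $x'$. So (2) follows from Lemma~\ref{lem:subalgebra} and the fact that $\cS_\alpha$ is an ideal.

For (3), single out a variable $x$, and let $\beta$ be the type of the remaining variables. The coefficients of $f\in\cS_\alpha$ as a polynomial in $x$ lie in $\cS_\beta$. The expansion of $\Delta_\beta/\Delta_\alpha$ at $x=\infty$ has coefficients in $\Lambda_\beta$. Now use (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

Let $\fl$ be the free complex Lie algebra on symbols $e_{i,k}$, for $i\in I$ and $k\in\Z$. Grade it by $\N^I$, and give $e_{i,k}$ the weight $d_i(k+1)$. Let $U$ be its enveloping algebra, and write $e_i(x)=\sum_ke_{i,k}x^k$.

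We define a graded pairing between $U$ and $\cC$. Let $\bi=(i_1,\dots,i_r)$ be a word containing each $i$ exactly $\alpha_i$ times, and let $x_a$ be a variable at $i_a$. For $\phi\in\cC_\alpha$ set
\[
\langle e_{i_1}(x_1)\cdots e_{i_r}(x_r),\phi\rangle
=\text{the expansion of $\phi$ in the region }|x_1|\gg\dots\gg|x_r|.
\]
Here we expand first at $x_1=\infty$, then at $x_2=\infty$, and so on. Let $J\subset U$ be the annihilator of $\cC$, and put $\fp=\fl\cap J$.

\begin{lem}\label{lem:pbw}
The graded dimension of $(\fl/\fp)_\alpha$ is $V_\alpha(q)$.
\end{lem}

\begin{proof}
No nonzero $\phi$ annihilates $U$, and the graded pieces of $\cC$ are finite-dimensional. So $U/J$ is the graded dual of $\cC$. By Lemma~\ref{lem:limit}(3), $J$ is a left ideal; in particular $\fp$ is a Lie subalgebra. The product in Lemma~\ref{lem:limit}(2) is adjoint to the usual coproduct of $U$, so $J$ is also a coideal.

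We now use an argument that is standard for such ideals (compare \cite{newman}). Let $\mathfrak{c}$ be a graded complement of $\fp$ in $\fl$. By the Poincar\'e--Birkhoff--Witt theorem, symmetrization gives an isomorphism of coalgebras $\Sym(\mathfrak{c})\to U/U\fp$. Composing with the projection, we obtain a surjection of coalgebras $\Sym(\mathfrak{c})\to U/J$. It is injective on the space $\mathfrak{c}$ of primitive elements, by the definition of $\fp$. A map out of a connected coalgebra that is injective on primitive elements is injective. Hence $U/J\cong\Sym(\fl/\fp)$, and the lemma follows from Lemma~\ref{lem:limit}(1) and \eqref{eqn:def}.
\end{proof}

For a word $\bi$ as above, put
\[
\ell_\bi=[e_{i_1}(x_1),[e_{i_2}(x_2),\dots,e_{i_r}(x_r)]\cdots],\qquad u_a=x_a^{N/d_{i_a}}.
\]
Each $u_a$ has degree $N$.

\begin{lem}\label{lem:local}
There is an integer $M$ such that $(u_a-u_b)^M\langle\ell_\bi,\phi\rangle=0$ for all $a,b$ and all $\phi\in\cC_\alpha$.
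\end{lem}

\begin{proof}
If $h$ joins $i_a$ and $i_b$, then $x_a^{[h]}-x_b^{[h]}$ divides $u_a-u_b$. So the denominator of $(u_a-u_b)^{|\Omega|}\phi$ has no factor involving both $x_a$ and $x_b$. The expansion of the inverse of any other factor of $\Delta_\alpha$ depends only on the relative order of its two variables. Consequently, when $x_a$ and $x_b$ are adjacent in the order, interchanging them does not change the expansion of $(u_a-u_b)^{|\Omega|}\phi$. In other words, $J$ contains the two-sided ideal $J_0$ generated by the coefficients of all the series
\[
(x^{N/d_i}-x'^{N/d_j})^{|\Omega|}\,[e_i(x),e_j(x')].
\]

We show by induction on $r$ that each $u_a-u_b$ acts nilpotently on $\ell_\bi$ modulo $J_0$; this is the usual proof of Dong's lemma. For $a,b\geq2$ it follows from the inductive hypothesis. By the Leibniz rule, $\prod_{b\geq2}(u_1-u_b)^{|\Omega|}$ kills $\ell_\bi$ modulo $J_0$. So the radical of the annihilator contains $(u_1-u_2)^{r-1}$, and therefore contains every $u_1-u_b$.
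\end{proof}

We can now prove Theorem~\ref{thm:criterion}.

\begin{proof}
The coefficients of the finitely many series $\ell_\bi$ span $\fl_\alpha$. So the graded dual $\mathcal{V}_\alpha$ of $(\fl/\fp)_\alpha$ is the image of the map
\[
\cC_\alpha\to\bigoplus_\bi\C[[x_1^{\pm1},\dots,x_r^{\pm1}]],\qquad\phi\mapsto(\langle\ell_\bi,\phi\rangle)_\bi.
\]
This map is $\Lambda_\alpha$-linear, since each component is a signed sum of expansions of $\phi$. By Lemma~\ref{lem:local}, the component indexed by $\bi$ lies in the linear dual of the graded ring
\[
\mathcal{R}_\bi=\C[x_1^{\pm1},\dots,x_r^{\pm1}]\big/\bigl((u_a-u_b)^M:1\leq a<b\leq r\bigr).
\]
This ring is a finite module over $\C[u_1^{\pm1}]$. Hence its graded pieces have bounded dimension, and so do those of $\mathcal{V}_\alpha$.

A closed point of $\operatorname{Spec}\mathcal{R}_\bi$ has the form $x_a=\xi_az^{d_{i_a}}$, where $z\neq0$ and $(i_a,\xi_a)$ is a vertex of $\tQ$. The value of $g$ at this point is $z^mg(x^{\ta})$ for some $\ta$ over $\alpha$, which is nonzero by hypothesis. So $g$ is a unit in every $\mathcal{R}_\bi$, and acts injectively on $\mathcal{V}_\alpha$. By Lemma~\ref{lem:pbw}, the series $(1-q^{-m})V_\alpha$ is the graded dimension of $\mathcal{V}_\alpha/g\mathcal{V}_\alpha$. Its coefficients are thus nonnegative. Their partial sums along each residue class modulo $m$ are coefficients of $V_\alpha$, which are bounded. So only finitely many are nonzero.
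\end{proof}

\section{Diagram automorphisms and the constant term}\label{sect:constant}

The aim of this section is the following evaluation.

\begin{thm}\label{thm:zero}
The coefficients of $H(y;q)$ are regular at $q=0$, and
\[
H(y;0)=\prod_{\alpha\neq0}(1-y^\alpha)^{\dim\fg_\alpha}.
\]
\end{thm}

Since $H$ is independent of the orientation, we assume that $\Gamma$ has no oriented cycles.

\subsection{Quiver varieties}

Let $v,w\in\N^I$. At each vertex $(i,k)$ of $Q$ place a vector space of dimension $v_i$ and a framing space of dimension $w_i$. Let $G$ be the product of the general linear groups of the former spaces. Let $\mathbf{E}$ be the space of representations $B$ of $Q$ together with maps $\iota$ from the framing spaces, and let $\mu:T^*\mathbf{E}\to\operatorname{Lie}G$ be the moment map. A point of $T^*\mathbf{E}$ is \emph{stable} if the image of $\iota$ generates all the spaces under the arrows of the doubled quiver.

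By \cite[Section 3]{nak2}, $G$ acts freely on the stable locus and $\mu$ is smooth there. The quotient $\cX$ of the stable locus in $\mu^{-1}(\mathbb{A}^1\cdot\mathrm{id})$ is smooth over $\mathbb{A}^1$, and is projective over the affine quotient. Let $\cX_c$ be its fibre over $c$. The quiver variety $\fM(v,w)=\cX_0$ is symplectic, of dimension $2D$ if it is nonempty, where
\[
D=\dim\mathbf{E}-\dim G=\sum_id_iv_iw_i-\chi(v).
\]
Its fibre $\fL(v,w)$ over the origin of the affine quotient is projective. Shifting the index $k$ defines the diagram automorphism $\theta$ of all these varieties, as in \cite[\S3.2]{hl}.

We use the following theorem of Xu and Savage. It is the numerical part of their realization of crystals for $\fg$.

\begin{prop}[\cite{xu,savage}]\label{prop:savage}
Let $L(w)$ be the irreducible $\fg$-module whose highest weight $\varpi$ takes the value $w_i$ on the $i$th simple coroot. Over $\C$, the number of $\theta$-stable irreducible components of $\fL(v,w)$ is $\dim L(w)_{\varpi-v}$.
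\end{prop}

Let $\mathbb{G}_m$ act by scaling the fibres of $T^*\mathbf{E}$. This action commutes with $\theta$, and has weight $1$ on the symplectic form and on $\mathbb{A}^1$. As $Q$ is acyclic, it contracts the affine quotient to its origin. Hence every point of $\cX$ has a limit at $0\in\mathbb{G}_m$, and the fixed locus $Z$ is a smooth projective subvariety of $\fM(v,w)$.

At a point of $Z$, the symplectic form pairs the weights $j$ and $1-j$. So the positive part of the tangent space has dimension $D$ in $\fM(v,w)$, and $D+1$ in $\cX$. The points of $\fM(v,w)$ having a limit at $\infty$ are those of $\fL(v,w)$, and the repelling set of each connected component of $Z$ is irreducible of dimension $D$. This gives a $\theta$-equivariant bijection between the connected components of $Z$ and the irreducible components of $\fL(v,w)$.

All these statements spread out to characteristic $p$, when $p$ is large relative to $v$ and $w$. For $q$ a power of such a prime, let $F$ be the composite of $\theta$ with the $q$-Frobenius map. It is the Frobenius map of another $\F_q$-structure. In this structure $G^F=\prod_i\GL_{v_i}(K_i)$, and $\mathbf{E}^F$ consists of the representations of $\Gamma$ together with $K_i$-linear maps $\iota_i:K_i^{w_i}\to E_i$.

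\subsection{Proof of Theorem~\ref{thm:zero}}

Let $H_w$ be the series obtained from \eqref{eqn:hua} by multiplying the term indexed by $\lambda$ by $q^{\sum_id_iw_iv_i^1}$. Let $P_{v,w}(q)$ be the coefficient of $y^v$ in $H_w/H$.

\begin{lem}\label{lem:count}
For large $p$, we have $P_{v,w}(q)=|Z^F|=q^{-D}|\fM(v,w)^F|$.
\end{lem}

\begin{proof}
The Bia\l{}ynicki-Birula decomposition gives $|\cX_0^F|=q^D|Z^F|$ and $|\cX^F|=q^{D+1}|Z^F|$. Since $\cX_c\cong\cX_1$ over $\F_q$ for $c\in\F_q^\times$, it follows that $|\cX_1^F|=q^D|Z^F|$.

Assume $p>\sum_id_iv_i$. Then every point of $\mu^{-1}(\mathrm{id})$ is stable, as one sees by taking the trace of the moment map equation on the quotient by the subspace generated by $\iota$. By Lang's theorem, $|\cX_1^F|=|\mu^{-1}(\mathrm{id})^F|/|G^F|$.

Let $\psi$ be a nontrivial additive character of $\F_q$. Detect the equation $\mu=\mathrm{id}$ by summing over $\varphi\in(\operatorname{Lie}G)^F$, and then sum over the fibres of $T^*\mathbf{E}$. This gives
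\[
q^{-D}|\cX_1^F|=\frac1{|G^F|}\sum_{(B,\iota,\varphi)}\psi(-\tr\varphi),
\]
where $(B,\iota)\in\mathbf{E}^F$, $\varphi\in\End B$ and $\varphi\iota=0$. Call the right-hand side $c_w(v)$.

Split $B$ into the summands on which $\varphi$ is nilpotent and invertible. The image of $\iota$ must lie in $\ker\varphi$. If the nilpotent part has type $\lambda$, there are $q^{\sum_id_iw_iv_i^1}$ choices of $\iota$. Hence $\sum_vc_w(v)y^v=H_w\,C$, where the series $C$ comes from the invertible part and is independent of $w$. For $w=0$ and $0<\sum_id_iv_i<p$, the fibre $\mu^{-1}(\mathrm{id})$ is empty. So $HC=1$ in this range of degrees, and $c_w(v)=P_{v,w}(q)$.
\end{proof}

\begin{lem}\label{lem:components}
The function $P_{v,w}(q)$ is a polynomial, and $P_{v,w}(0)=\dim L(w)_{\varpi-v}$.
\end{lem}

\begin{proof}
A rational function with integer values at infinitely many integers is a polynomial, so the first claim follows from Lemma~\ref{lem:count}.

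Choose $p$ so large that the geometric components of $Z$ correspond $\theta$-equivariantly to those over $\C$. Choose $q$ so that they are all defined over $\F_q$. For $n\equiv1\pmod N$, the map $F^n$ is the composite of $\theta$ with the $q^n$-Frobenius map. Therefore
\[
\sum_k(-1)^k\tr\bigl(F^n,H^k(Z,\Q_\ell)\bigr)=P_{v,w}(q^n)\quad\text{for }n=1,\ 1+N,\ 1+2N,\ \dots.
\]
Both sides are linear combinations of geometric progressions. By Deligne's theorem, the eigenvalues of $F$ on $H^k$ have absolute value $q^{k/2}$. Comparing the progressions whose ratio has absolute value $1$, we get $P_{v,w}(0)=\tr(F,H^0(Z,\Q_\ell))$. This is the number of $\theta$-stable components of $Z$, or equivalently of $\fL(v,w)$. Now apply Proposition~\ref{prop:savage}.
\end{proof}

Theorem~\ref{thm:zero} follows by letting $w$ grow.

\begin{proof}
Fix $\alpha$, and work modulo the monomials $y^v$ with $v\not\leq\alpha$. Take all $w_i$ large. Then every nonconstant coefficient of $H_w$ vanishes at $q=0$, because each of its finitely many terms carries a large power of $q$. Also $\dim L(w)_{\varpi-v}=\dim U(\mathfrak{n})_v$ for $v\leq\alpha$, where $\mathfrak{n}$ is the positive part of $\fg$. By Lemma~\ref{lem:components}, the series $1/H=(H_w/H)/H_w$ is regular at $q=0$, with value
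\[
\sum_v\dim U(\mathfrak{n})_v\,y^v=\prod_{\beta\neq0}(1-y^\beta)^{-\dim\fg_\beta}.\qedhere
\]
\end{proof}

\section{Consequences}\label{sect:conseq}

We now combine Theorems~\ref{thm:criterion} and~\ref{thm:zero}, and then return to the split-quotient quiver.

\subsection{The two conjectures}

\begin{proof}[Proof of Theorems~\ref{thm:constant} and~\ref{thm:positive}]
We may assume that $\alpha$ has full support, and take $N=N(\alpha)$. By Theorem~\ref{thm:zero} and \eqref{eqn:def}, $V_\alpha$ is regular at $q=0$ and $V_\alpha(0)=-\dim\fg_\alpha$. So the Laurent polynomials supplied by Theorem~\ref{thm:criterion} are polynomials.

The function $\sum_{i,a}x_{i,a}^{N/d_i}$ has degree $N$, and takes the value $\sum_i\alpha_i$ at every $x^{\ta}$. The function $\prod_ax_{i,a}$ has degree $d_i\alpha_i$, and its values at these points are roots of unity. Applying Theorem~\ref{thm:criterion} to them gives Theorem~\ref{thm:positive}(1).

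The polynomials $q^N-1$ and $q^{d_i\alpha_i}-1$ generate the ideal $(q^\delta-1)$ of $\Z[q]$. Hence $P_\alpha\in\Z[q]$, and $P_\alpha(0)=\dim\fg_\alpha$.

Theorem~\ref{thm:zero}, applied to $\Gamma^{(k)}$, shows that every $H^{(k)}$ is regular at $q=0$. We may therefore take logarithms in Lemma~\ref{lem:burnside} and put $q=0$. Since $n_1(0)=-1$ and $n_k(0)=0$ for $k>1$, we obtain
\[
\prod_\alpha(1-y^\alpha)^{-\cI_\alpha(0)}=H(y;0)^{-1}.
\]
So $\cI_\alpha(0)=\dim\fg_\alpha$, which completes Theorem~\ref{thm:constant}.

Finally, suppose that the $d_i$ are powers of a prime $p$. If $\delta=N$, then Theorem~\ref{thm:positive}(2) is a case of part (1). Otherwise $\delta=d_ir$ for some $i$, where $r$ is the largest power of $p$ dividing $\alpha_i$. Let $g$ be the $r$th elementary symmetric function of the variables at $i$. It has degree $\delta$. The coordinates of $x^{\ta}$ are $N$th roots of unity, so they are congruent to $1$ modulo the prime of $\Z[e^{2\pi\sqrt{-1}/N}]$ above $p$. Modulo this prime,
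\[
g(x^{\ta})\equiv\binom{\alpha_i}{r}\equiv\frac{\alpha_i}{r}\not\equiv0.
\]
Theorem~\ref{thm:criterion} now gives $P_\alpha\in\N[q]$.
\end{proof}

\subsection{The value at $q=1$}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Only finitely many part sizes matter in any given degree, so we bound them. For indices $j=(i,k)$ and $j'=(i',k')$, put $d_j=d_i$ and $\beta_{jj'}=\min(k,k')\,b_{ii'}$. By \eqref{eqn:hua}, $H$ is the specialization at $Y_{i,k}=y_i^k$ of
\[
\mathcal{F}(Y)=\sum_{m}\frac{q^{-\frac12\sum\beta_{jj'}m_jm_{j'}}}{\prod_j(q^{-d_j})_{m_j}}\,Y^m.
\]
Let $T_j$ be the substitution $Y_j\mapsto q^{-d_j}Y_j$. Then
\[
\mathcal{F}-T_j\mathcal{F}=q^{-\beta_{jj}/2}\,Y_j\prod_{j'}T_{j'}^{\beta_{jj'}/d_{j'}}\mathcal{F},
\]
and the exponents $\beta_{jj'}/d_{j'}$ are integers. Put $\Theta_j=T_j\mathcal{F}/\mathcal{F}$. Dividing the equation by $\mathcal{F}$ expresses $1-\Theta_j$ as $q^{-\beta_{jj}/2}Y_j$ times a product of shifts of the $\Theta_{j'}^{\pm1}$. By induction on the degree, $\Theta_j$ has coefficients in $\Z[q^{\pm1}]$. At $q=1$, the $\Theta_j$ are the unique power series with constant term $1$ satisfying
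\begin{equation}\label{eqn:nahm}
1-\Theta_j=Y_j\prod_{j'}\Theta_{j'}^{\beta_{jj'}/d_{j'}}.
\end{equation}
Since $\log\Theta_j=(T_j-1)\log\mathcal{F}$, the limit $\Phi=\lim_{q\to1}(1-q)\log\mathcal{F}$ exists, and
\[
d_jY_j\,\partial\Phi/\partial Y_j=\log\Theta_j|_{q=1}.
\]

Make the same constructions for $\tQ$, with all degrees equal to $1$, and then set $Y_{(i,\xi),k}=Y_{i,k}$. Suppose $h$ joins $i$ and $i'$. By \eqref{eqn:split}, each vertex $(i,\xi)$ meets exactly $d_h/d_{i'}$ arrows over $h$. It follows that $\widetilde\Theta_{(i,\xi),k}=\Theta_{i,k}$ solves the system \eqref{eqn:nahm} for $\tQ$. As there are $N/d_i$ vertices over $i$, we get
\[
Y_j\,\partial\widetilde\Phi/\partial Y_j=(N/d_j)\log\Theta_j|_{q=1}.
\]
Thus $\widetilde\Phi=N\Phi$. After putting $Y_{i,k}=y_i^k$ and using \eqref{eqn:def} on both sides, this reads
\[
\sum_{k\geq1}\sum_\alpha\frac{y^{k\alpha}}{k^2}\sum_{\ta\text{ over }\alpha}A^{\tQ}_{\ta}(1)
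=N\sum_{k\geq1}\sum_\alpha\frac{y^{k\alpha}}{k^2}\,\frac{P_\alpha(1)}{\delta(\alpha)}.
\]
The theorem follows by induction on $\alpha$.
\end{proof}

\subsection{Traces of diagram automorphisms}

Henderson and Licata prove that $\fM(v,w)^\theta$ is the disjoint union of the quiver varieties $\fM^{\tQ}(\widetilde v,\widetilde w)$, with $\widetilde v$ lying over $v$ \cite[\S3.4]{hl}. For our $\theta$, the vector $\widetilde w$ is $w_i$ at $(i,1)$ and zero elsewhere. By the Lefschetz formula, their theorem determines the sum of the traces of $\theta$ on cohomology. Our last result shows that there is no cancellation in this sum.

\begin{cor}\label{cor:trace}
For every $k$, the trace of $\theta$ on $H^{2D-2k}(\fM(v,w),\Q)$ is the coefficient of $q^k$ in $P_{v,w}(q)$, and is a nonnegative integer. These traces add up to the sum of the Euler characteristics of the varieties $\fM^{\tQ}(\widetilde v,\widetilde w)$.
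\end{cor}

\begin{proof}
Adjoin to $\Gamma$ a vertex $\infty$ with $d_\infty=1$, and $w_i$ arrows from $\infty$ to each $i$. The coefficient of $y_\infty$ in the new series \eqref{eqn:hua} is $H_w/(q-1)$. Hence $P_{v,w}=P_{(v,1)}$, which lies in $\N[q]$ by Theorem~\ref{thm:positive}(1) with $i=\infty$.

In large characteristic, $\fM(v,w)$ has no odd cohomology, and the only eigenvalue of the untwisted Frobenius map on $H_c^{2j}$ is $q^j$ \cite[Section 2 and Appendix A]{cbvdb}. This map commutes with $\theta$, so the trace formula gives
\[
|\fM(v,w)^F|=\sum_j\tr(\theta,H_c^{2j})\,q^j.
\]
The first claim follows from Lemma~\ref{lem:count}, comparison with the complex variety, and Poincar\'e duality. The second follows from the Lefschetz formula and the description of $\fM(v,w)^\theta$ recalled above.
\end{proof}

\end{document}
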